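\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Long-time existence for wave systems: a short proof]
{A short proof of long-time existence for wave systems with derivative nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dai, Liu and Wang on
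global existence and sharp lifespan lower bounds for small radial solutions of
$\square\phi=|\psi_t|^p$, $\square\psi=|\phi_t|^q$ in dimensions $n\geq3$.
The proof combines the usual local energy estimate, applied on dyadic time
intervals, with an elementary decay inequality involving the Lorentz boosts.
It needs no estimates adapted to the null directions, and it requires less
decay of the initial data.
\end{abstract}

\keywords{Glassey conjecture, weakly coupled wave systems, lifespan,
local energy estimates, Lorentz boosts}

\subjclass[2020]{Primary 35L71; Secondary 35L52, 35B33, 35B45}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:system}
\begin{cases}
\square\phi=|\psi_t|^p,\quad \square\psi=|\phi_t|^q,
\qquad t>0,\ x\in\R^n,\\
(\phi,\phi_t,\psi,\psi_t)|_{t=0}=\eps(f_\phi,g_\phi,f_\psi,g_\psi),
\end{cases}
\end{equation}
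where $\square=\partial_t^2-\Delta$, $n\geq3$, $p,q>1$, the data are radial,
and $\eps>0$ is small. Our aim is a simple proof of the sharp lower bounds for
its lifespan.

We begin with the background. Glassey \cite{Glassey} predicted that the
critical power for the single equation $\square\phi=|\phi_t|^p$ is
$1+2/(n-1)$. Global existence above this power is due to Sideris
\cite{Sideris} for radial data in $\R^3$, and to Hidano--Tsutaya \cite{HT} and
Tzvetkov \cite{Tzvetkov} for general data when $n=2,3$. In higher dimensions,
Zhou \cite{Zhou} obtained blow-up at and below this power, and
Hidano--Wang--Yokoyama \cite{HWY} obtained the matching existence results for
radial data and $p<n/(n-2)$.

For the system \eqref{eq:system}, the threshold is the vanishing of
\[
\Gamma(p,q):=\frac{\max\{p,q\}+1}{pq-1}-\frac{n-1}{2}.
\]
When $n=3$, this follows from the blow-up theorem of Deng \cite{Deng} and the
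radial existence theorem of Kubo--Kubota--Sunagawa \cite{KKS}.
Ikeda--Sobajima--Wakasa \cite{ISW} bounded the lifespan from above for all
$n\geq2$ when $\Gamma(p,q)\geq0$. The existence side for radial data and
$n\geq3$ was recently settled, for $p,q<n/(n-2)$, by Dai--Liu--Wang
\cite{DLW}, whose theorem we reprove here. Their argument is the only earlier
proof that we know of. For distinct propagation speeds, see \cite{KKS,DLW2}.

To formulate the result, put $\jx=(1+|x|^2)^{1/2}$,
$\boldsymbol f=(f_\phi,g_\phi,f_\psi,g_\psi)$ and
\[
\|\boldsymbol f\|_{\mathcal W}:=\sum_{h\in\{\phi,\psi\}}
\big\|\jx\big(\nabla^{\leq2}f_h,\nabla^{\leq1}g_h\big)\big\|_{L^2(\R^n)},
\]
where $\nabla^{\leq k}$ lists the derivatives of order at most $k$. A
\emph{radial $H^2$ solution} on $[0,T]$ is a solution of \eqref{eq:system}
with
\[
\phi,\psi\in C([0,T];H^2_\rad(\R^n))\cap C^1([0,T];H^1_\rad(\R^n)).
\]
The lifespan $T_*$ is the supremum of the times $T$ for which such a solution
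exists.

\begin{theorem}\label{thm:main}
For $n\geq3$ and $1<p,q<n/(n-2)$, there are $\eps_0,c>0$, depending only on
$n,p,q$, with the following property. If $\boldsymbol f$ is radial,
$\|\boldsymbol f\|_{\mathcal W}\leq1$ and $0<\eps\leq\eps_0$, then
\eqref{eq:system} has exactly one radial $H^2$ solution on each $[0,T]$ with
$0<T<T_*$, and
\begin{equation}\label{eq:lifespan}
T_*\geq T_\eps:=
\begin{cases}
\infty,&\Gamma(p,q)<0,\\
\exp\big(c\eps^{-(pq-1)}\big),&\Gamma(p,q)=0,\quad p\neq q,\\
\exp\big(c\eps^{-(p-1)}\big),&\Gamma(p,q)=0,\quad p=q,\\
c\eps^{-1/\Gamma(p,q)},&\Gamma(p,q)>0.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{DLW} has the same conclusion, with the larger weight
$\jx^{3/2}$ in the norm of the data. It is therefore contained in
Theorem~\ref{thm:main}. The upper bounds of \cite{ISW} show that the
dependence on $\eps$ in \eqref{eq:lifespan} is optimal.
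\end{remark}

The difficulty, as pointed out in \cite{DLW}, is that the energy of one
component may grow polynomially even when the solution is global. This growth
must be offset by decay in time, including near $x=0$, and the spatial weights
of \cite{HWY} give no such decay. In \cite{DLW}, the decay comes from new
energy and local energy estimates with weights in $t-|x|$ and $t+|x|$. The
nonlinear terms are then split into six null pairings in each of three
regions, and the solution is continued by means of a separate local theory.

Our observation is that much less is needed. Let $Z$ consist of the
translations and the boosts. A radial function $b$ satisfies
\begin{equation}\label{eq:intro-decay}
|b(t,x)|\lesssim(1+t)^{-\frac12}|x|^{-\frac{n-2}{2}}\|(b,Zb)(t)\|_{L^2},
\end{equation}
with an unweighted norm on the right. For $1+t\approx2^k$ and
$1<\sigma<n/(n-2)$, this makes $|b|^{\sigma-1}$ a potential that the usual
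local energy estimate can handle on a time interval of length $2^k$, at the
cost of the factor
\begin{equation}\label{eq:s}
2^{ks_\sigma},\qquad s_\sigma:=1-\frac{n-1}{2}(\sigma-1).
\end{equation}
When $s_\sigma<0$, this factor is the required decay. If $\|\cdot\|_k$
denotes the norm on the $k$th interval, we get
\[
\|\phi_t\|_k\lesssim\eps+\sum_{j\leq k}2^{js_p}\|\psi_t\|_j^p,\qquad
\|\psi_t\|_k\lesssim\eps+\sum_{j\leq k}2^{js_q}\|\phi_t\|_j^q,
\]
and all four cases of \eqref{eq:lifespan} follow from these two inequalities.
The same product estimate applies to differences, so the solution is
constructed directly by a contraction, with no prior local theory. The
argument does not recover the weighted estimates of \cite{DLW} or their decay
in $t-|x|$, which are of independent interest.

The tools themselves are classical. The local energy estimate is of
Keel--Smith--Sogge (KSS) type \cite{KSS}, and the form we use is essentially
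\cite[Lemmas~3.1 and~3.2]{HWY}. Its multiplier proof, which we include,
follows \cite{Sterbenz,MS,HWY}. Inequality \eqref{eq:intro-decay} is a weak
radial version of the Klainerman--Sobolev inequality \cite{Klainerman},
obtained by inserting a boost into the proof of the trace estimate
\cite[Lemma~2.2]{HWY}. Boosts are also used in \cite{DLW}, from which we take
the exponent $s_p$ and the plan of keeping one component bounded while the
other grows. Combining local energy and vector fields on dyadic time regions
is a familiar device; see for instance \cite{MTT,MR}. So is contracting in a
weak norm on a ball of a stronger one, as in \cite{HWY}.

Section~\ref{sec:prep} fixes the notation and lists some elementary
inequalities. Section~\ref{sec:estimates} contains the linear estimate, the
decay inequality and the resulting product estimate. Theorem~\ref{thm:main}
is proved in Section~\ref{sec:proof}.

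\section{Preparation}\label{sec:prep}

\subsection{Notation}

Since the problem is symmetric in its two components, we assume from now on
that $p\leq q$, and we fix
\[
\mu:=\frac{n-2}{2}(q-1).
\]
The hypothesis $1<q<n/(n-2)$ says exactly that $0<\mu<1$. Implicit constants
in $\lesssim$, and constants denoted by $C$, depend only on $n,p,q$.

We write $r=|x|$, $\partial=(\partial_t,\nabla)$ and
\[
L_i:=t\partial_i+x_i\partial_t,\qquad L:=(L_1,\dots,L_n),\qquad
Z:=(\partial,L),\qquad Z^{\leq1}w:=(w,Zw).
\]
The norm of a vector-valued function is the norm of its Euclidean length. The
fields in $Z$ commute with $\square$. Since
$L_i\partial_t=\partial_tL_i-\partial_i$, we also have
\begin{equation}\label{eq:commute}
|Z^{\leq1}w_t|\lesssim|\partial Z^{\leq1}w|.
\end{equation}

For a compact time interval $I$ of length $\tau>0$, let
$m_I:=\max\{1,(\tau/r)^\mu\}$ and
\[
\|h\|_{X(I)}:=\|h\|_{L^\infty(I;L^2)}
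+\tau^{-\frac12}\|m_I^{1/2}h\|_{L^2(I\times\R^n)},\qquad
\|F\|_{Y(I)}:=\tau^{\frac12}\|m_I^{-1/2}F\|_{L^2(I\times\R^n)}.
\]
Directly from these definitions, for any constant $A\geq0$,
\begin{equation}\label{eq:potential}
|V|\leq A\,m_I\quad\Longrightarrow\quad
\|Vh\|_{Y(I)}\leq A\tau\|h\|_{X(I)}.
\end{equation}
The dyadic intervals are $I_k:=[2^k-1,2^{k+1}-1]$ for integers $k\geq0$. Thus
$I_k$ has length $2^k$, and $1+t\geq2^k$ on it. We abbreviate
\[
X_k:=X(I_k),\qquad Y_k:=Y(I_k),\qquad \|b\|_k:=\|Z^{\leq1}b\|_{X_k}.
\]

Solutions of the linear equation $\square w=F$ on $I$ are understood in the
class $C^1(I;\mathcal D'(\R^n))$. In this class they are determined by their
Cauchy data: mollify a difference in $x$, and apply the classical uniqueness
theorem.

\subsection{Elementary inequalities}

We use Hardy's inequality
\begin{equation}\label{eq:hardy}
\|r^{-\alpha-1}h\|_{L^2}\leq\frac{2}{n-2-2\alpha}\|r^{-\alpha}\nabla h\|_{L^2},
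\qquad 0\leq\alpha<\frac{n-2}{2},\quad h\in C_c^\infty(\R^n),
\end{equation}
only with $\alpha=0$ and $\alpha=\mu/2$. For $\alpha=0$ it extends to
$h\in H^1$. As $m_I^{1/2}\leq1+\tau/r$, it follows that
$C(I;H^1)\subset X(I)$ and, by duality, that $Y(I)\subset L^2(I;H^{-1})$.

If $h\in H^1_\rad$, then
$r^{n-2}|h(r)|^2\leq2\int_r^\infty|h(\rho)h'(\rho)|\rho^{n-2}\dd\rho$.
Together with \eqref{eq:hardy}, this gives
\begin{equation}\label{eq:radial}
r^{n-2}|h(r)|^2\lesssim\int_{\R^n}\frac{|h||\nabla h|}{|x|}\dd x
\lesssim\|\nabla h\|_{L^2}^2.
\end{equation}

Finally, for $\sigma>1$ and real $y,z$,
\begin{equation}\label{eq:difference}
\big||y|^\sigma-|z|^\sigma\big|
\leq\sigma\big(|y|^{\sigma-1}+|z|^{\sigma-1}\big)|y-z|.
\end{equation}

\section{Local energy and pointwise estimates}\label{sec:estimates}

This section contains all the estimates needed for Theorem~\ref{thm:main}. We
list them first and prove them afterwards. The first two do not require radial
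symmetry.

\begin{theorem}[Energy and local energy estimate]\label{thm:kss}
Let $I=[t_0,t_0+\tau]$ and $F\in Y(I)$. For any Cauchy data in $H^1\times L^2$
at time $t_0$, the equation $\square w=F$ has a solution
$w\in C(I;H^1)\cap C^1(I;L^2)$, and
\begin{equation}\label{eq:kss}
\|\partial w\|_{X(I)}\lesssim\|\partial w(t_0)\|_{L^2}+\|F\|_{Y(I)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:dyadic}
Let $J=I_0\cup\dots\cup I_K$, and suppose that $F\in Y_j$ for $0\leq j\leq K$.
The solution of $\square w=F$ with Cauchy data in $H^1\times L^2$ at time $0$
belongs to $C(J;H^1)\cap C^1(J;L^2)$, and
\[
\|\partial w\|_{X_k}\lesssim\|\partial w(0)\|_{L^2}+\sum_{j=0}^k\|F\|_{Y_j},
\qquad 0\leq k\leq K.
\]
\end{corollary}

The next lemma is our only source of decay in time.

\begin{lemma}\label{lem:decay}
Let $b$ be radial in $x$, with $Z^{\leq1}b\in L^\infty(I;L^2)$ for an interval
$I\subset[0,\infty)$. For almost every $(t,x)\in I\times\R^n$,
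\[
|b(t,x)|\lesssim(1+t)^{-\frac12}r^{-\frac{n-2}{2}}\|Z^{\leq1}b(t)\|_{L^2}.
\]
\end{lemma}

\begin{corollary}\label{cor:product}
Let $\sigma\in\{p,q\}$ and $k\geq0$, and let $s_\sigma$ be as in \eqref{eq:s}.
For every radial $b$ with $\|b\|_k<\infty$ and every $h\in X_k$,
\[
\big\||b|^{\sigma-1}h\big\|_{Y_k}
\lesssim2^{ks_\sigma}\|b\|_k^{\sigma-1}\|h\|_{X_k}.
\]
\end{corollary}

\subsection{The local energy estimate}

\begin{proof}[Proof of Theorem~\ref{thm:kss}]
By translation and scaling, we may take $I=[0,1]$. We may also assume that the
data and $F$ are smooth and compactly supported. Indeed, such functions are
dense, and \eqref{eq:kss}, applied to differences, shows that the
corresponding solutions converge in $C(I;H^1)\cap C^1(I;L^2)$.

Set
\[
\lambda(r):=\frac{r^{1-\mu}}{1+r^{1-\mu}},\qquad
\mathcal Mw:=\lambda w_r+\frac{n-1}{2}\,\frac{\lambda}{r}\,w.
\]
The function $\lambda$ is increasing and concave, with $\lambda(0)=0$ and
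$\lambda\leq1$. Hence
\[
0\leq\lambda'\leq\frac\lambda r,\qquad
\Delta\Big(\frac\lambda r\Big)
=\frac{\lambda''}{r}+\frac{n-3}{r^2}\Big(\lambda'-\frac\lambda r\Big)\leq0.
\]
Moreover, $\lambda'\gtrsim r^{-\mu}$ for $r\leq1$. Integration by parts gives
the Morawetz identity
\begin{align*}
\int_{\R^n}F\,\mathcal Mw\dd x
={}&\frac{\mathrm d}{\mathrm dt}\int_{\R^n}w_t\,\mathcal Mw\dd x\\
&+\int_{\R^n}\Big[\frac{\lambda'}2|\partial w|^2
+\Big(\frac\lambda r-\lambda'\Big)\big(|\nabla w|^2-w_r^2\big)
-\frac{n-1}{4}\Delta\Big(\frac\lambda r\Big)w^2\Big]\dd x.
\end{align*}
The origin does not contribute, since the boundary terms on $\{r=\rho\}$ are
$O(\rho^{n-2-\mu})$ as $\rho\to0$. The last two terms in the bracket are
nonnegative. Also $|\mathcal Mw|\lesssim|\partial w|+|w|/r$, so
\eqref{eq:hardy} gives
$|\int w_t\,\mathcal Mw\dd x|\lesssim\|\partial w(t)\|_{L^2}^2$.

We integrate the identity over $I$, and use the energy inequality
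\[
\|\partial w\|_{L^\infty(I;L^2)}^2
\leq\|\partial w(0)\|_{L^2}^2+2\int_I\int_{\R^n}|Fw_t|\dd x\dd t
\]
to control both the terms at $t=0,1$ and the region $r>1$, where $m_I=1$. The
result is
\[
\|\partial w\|_{X(I)}^2\lesssim\|\partial w(0)\|_{L^2}^2
+\int_I\int_{\R^n}|F|\Big(|\partial w|+\frac{|w|}{r}\Big)\dd x\dd t.
\]
Since $m_I$ is comparable to $1+r^{-\mu}$, \eqref{eq:hardy} yields
$\|m_I^{1/2}w/r\|_{L^2}\lesssim\|m_I^{1/2}\nabla w\|_{L^2}$. By the
Cauchy--Schwarz inequality, the last integral is then at most
$C\|F\|_{Y(I)}\|\partial w\|_{X(I)}$, and \eqref{eq:kss} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyadic}]
Write $w=w_{\mathrm{free}}+\sum_{j=0}^Kw_j$, where $w_{\mathrm{free}}$ is the
free wave with the given data, and $w_j$ has zero data and source
$\mathbf 1_{I_j}(t)F$. The function $w_j$ vanishes before $I_j$, and
Theorem~\ref{thm:kss} gives $\|\partial w_j\|_{X_j}\lesssim\|F\|_{Y_j}$. After
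$I_j$ it is a free wave, so its energy is conserved. A second application of
Theorem~\ref{thm:kss} gives $\|\partial w_j\|_{X_k}\lesssim\|F\|_{Y_j}$ for
all $k>j$. In the same way,
$\|\partial w_{\mathrm{free}}\|_{X_k}\lesssim\|\partial w(0)\|_{L^2}$. Summing
these bounds proves the corollary.
\end{proof}

\subsection{The decay and product estimates}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Since $t\nabla b=Lb-xb_t$, we have
$(1+t)|\nabla b|\leq|\nabla b|+|Lb|+|x||b_t|$. Inserting this in the first
inequality of \eqref{eq:radial}, we find for almost every $t$ that
\[
(1+t)\,r^{n-2}|b(t,r)|^2
\lesssim\Big\|\frac{b}{|x|}\Big\|_{L^2}
\big(\|\nabla b\|_{L^2}+\|Lb\|_{L^2}\big)+\|b\|_{L^2}\|b_t\|_{L^2}.
\]
By \eqref{eq:hardy}, the right-hand side is at most
$C\|Z^{\leq1}b(t)\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $\tau=2^k$. On $I_k$, Lemma~\ref{lem:decay} gives
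$|b|\lesssim\tau^{-\frac{n-1}2}(\tau/r)^{\frac{n-2}2}\|b\|_k$. Since
$0<\frac{n-2}2(\sigma-1)\leq\mu$, it follows that
\[
|b|^{\sigma-1}\lesssim\tau^{s_\sigma-1}\|b\|_k^{\sigma-1}\,m_{I_k}.
\]
Now apply \eqref{eq:potential}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We construct a solution on $J=I_0\cup\dots\cup I_K$ under a single smallness
condition relating $\eps$ and $K$. We then prove uniqueness, and read off
\eqref{eq:lifespan} from that condition. Throughout, $0<\eps\leq1$, the
indices $j,k$ range over $\{0,\dots,K\}$, and no constant depends on $\eps$ or
$K$.

\subsection{Iteration framework}

Let $\mathcal B_\psi$ be the set of radial functions $b\in C(J;L^2)$ with
$b(0)=\eps g_\psi$ and $\|b\|_k<\infty$ for all $k$. Define $\mathcal B_\phi$
in the same way, with $g_\phi$ in place of $g_\psi$. For
$b\in\mathcal B_\psi$ and $a\in\mathcal B_\phi$, solve the linear problems
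\begin{equation}\label{eq:linearized}
\square\phi=|b|^p,\qquad\square\psi=|a|^q,
\end{equation}
with the data in \eqref{eq:system}, and put
\[
\Phi b:=\phi_t,\qquad\Psi a:=\psi_t.
\]
These problems make sense. Indeed, $b\in C(J;L^2)\cap L^\infty(J;H^1)$ and
$2<2p<2n/(n-2)$, so Sobolev's inequality and interpolation give
$b\in C(J;L^{2p})$. Thus $|b|^p\in C(J;L^2)$, and likewise for $|a|^q$. A
fixed point of $\Psi\Phi$ will produce a solution of \eqref{eq:system}.

We need the following fact about the initial data, which is checked in
Section~\ref{sec:initial}.

\begin{claim}\label{claim:initial}
Let $w$ be one of the solutions $\phi,\psi$ of \eqref{eq:linearized}, or the
free wave with the same data as $\psi$. Then
$Z^{\leq1}w\in C^1(J;\mathcal D')$, and its Cauchy data at $t=0$ have norm at
most $C\eps$ in $H^1\times L^2$.
\end{claim}

\begin{proposition}\label{prop:step}
For $b\in\mathcal B_\psi$, the solution $\phi$ of \eqref{eq:linearized} lies in
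$C(J;H^2_\rad)\cap C^1(J;H^1_\rad)$, and $\Phi b\in\mathcal B_\phi$. There is
$M=M(n,p,q)\geq1$ such that, for all $b,\tilde b\in\mathcal B_\psi$,
\begin{align}
\|\Phi b\|_k&\leq M\eps+M\sum_{j\leq k}2^{js_p}\|b\|_j^p,\label{eq:step}\\
\|\Phi b-\Phi\tilde b\|_{X_k}&\leq M\sum_{j\leq k}2^{js_p}
\big(\|b\|_j^{p-1}+\|\tilde b\|_j^{p-1}\big)\|b-\tilde b\|_{X_j}.
\label{eq:step-diff}
\end{align}
The corresponding statements hold for $\Psi:\mathcal B_\phi\to\mathcal B_\psi$,
with $q$ in place of $p$.
\end{proposition}

\begin{proof}
Both $|b|^{p-1}$ and $\partial b$ are locally square integrable, so the chain
rule applies to $|b|^p$. Therefore
\[
|\square Z^{\leq1}\phi|=\big|Z^{\leq1}(|b|^p)\big|\leq p|b|^{p-1}|Z^{\leq1}b|,
\]
and Corollary~\ref{cor:product} gives
$\|\square Z^{\leq1}\phi\|_{Y_j}\lesssim2^{js_p}\|b\|_j^p$. By
Claim~\ref{claim:initial}, we may apply Corollary~\ref{cor:dyadic} to each
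component of $Z^{\leq1}\phi$. This gives the asserted regularity and, in view
of \eqref{eq:commute}, the bound \eqref{eq:step}. The solution is radial
because its data and source are.

The difference of the solutions corresponding to $b$ and $\tilde b$ has zero
data and source $|b|^p-|\tilde b|^p$. Hence \eqref{eq:step-diff} follows from
\eqref{eq:difference} and Corollaries~\ref{cor:dyadic} and~\ref{cor:product}.
The proof for $\Psi$ is identical.
\end{proof}

The same argument with zero source shows, after enlarging $M$, that the time
derivative $b_0$ of the free wave with the data of $\psi$ satisfies
$\|b_0\|_k\leq M\eps$. Consequently, the set
\[
\mathcal S:=\{b\in\mathcal B_\psi:\|b\|_k\leq2M\eps\text{ for all }k\}
\]
is not empty. We equip it with the metric
$d(b,\tilde b):=\max_k\|b-\tilde b\|_{X_k}$. It is complete: a Cauchy sequence
converges in $C(J;L^2)$ and in each $X_k$, and the bounds on $\|\cdot\|_k$
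pass to the limit by weak-$*$ lower semicontinuity of the norms.

\subsection{Control of the two components and closure of the iteration}

Set
\[
A_k:=\sum_{j\leq k}2^{js_p},\qquad
\rho_k:=1+\eps^{p-1}A_k,\qquad
\theta:=\eps^{q-1}\sum_{k\leq K}2^{ks_q}\rho_k^q.
\]
For $b,\tilde b\in\mathcal S$, Proposition~\ref{prop:step} gives
\[
\|\Phi b\|_k\lesssim\eps\rho_k,\qquad
\|\Phi b-\Phi\tilde b\|_{X_k}\lesssim\rho_k\,d(b,\tilde b).
\]
Substituting these bounds in the estimates for $\Psi$, we obtain
\[
\|\Psi\Phi b\|_k\leq M\eps+C\theta\eps,\qquad
d(\Psi\Phi b,\Psi\Phi\tilde b)\leq C\theta\,d(b,\tilde b).
\]
If $C\theta\leq\frac12$, then $\Psi\Phi$ is a contraction of $\mathcal S$ into
itself. Let $b$ be its fixed point, and let $a=\Phi b$. The solutions of
\eqref{eq:linearized} then satisfy $\phi_t=a$ and $\psi_t=b$, so they form a
radial $H^2$ solution of \eqref{eq:system} on $J$.

To simplify the condition on $\theta$, put
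\[
B_k:=\sum_{j\leq k}2^{js_q},\qquad
\Lambda_K:=\sum_{k\leq K}2^{ks_q}A_k^q,
\]
so that $\theta\lesssim\eps^{q-1}B_K+\eps^{pq-1}\Lambda_K$. Since
$s_q\leq s_p$, we have $B_k\leq A_k$. With $B_{-1}:=0$, the mean value theorem
gives $B_k^{q+1}-B_{k-1}^{q+1}\leq(q+1)2^{ks_q}A_k^q$. Summing over $k$, and
using $\eps^{q^2-1}\leq\eps^{pq-1}$, we get
\[
(\eps^{q-1}B_K)^{q+1}\leq(q+1)\,\eps^{pq-1}\Lambda_K.
\]
Hence there is $\delta=\delta(n,p,q)>0$ such that a radial $H^2$ solution
exists on $J=[0,2^{K+1}-1]$ whenever
\begin{equation}\label{eq:small}
\eps^{pq-1}\Lambda_K\leq\delta.
\end{equation}

\subsection{Uniqueness}

Let $(\phi,\psi)$ and $(\tilde\phi,\tilde\psi)$ be any two radial $H^2$
solutions on $[0,T]$. Let $t_0$ be the largest time such that they agree,
together with their time derivatives, on $[0,t_0]$. Suppose that $t_0<T$, and
let $I=[t_0,t_0+\tau]$ with $0<\tau\leq\min\{1,T-t_0\}$.

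By \eqref{eq:radial}, the time derivatives of all four functions are
$O(r^{-(n-2)/2})$, uniformly on $[0,T]$. For $0\leq\alpha\leq\mu$ we have
$r^{-\alpha}=\tau^{-\alpha}(\tau/r)^\alpha\leq\tau^{-\mu}m_I$. Thus, on $I$,
\[
|\psi_t|^{p-1}+|\tilde\psi_t|^{p-1}+|\phi_t|^{q-1}+|\tilde\phi_t|^{q-1}
\leq R\,\tau^{-\mu}m_I,
\]
where $R$ depends on the solutions but not on $\tau$. The quantity
\[
D:=\|\partial(\phi-\tilde\phi)\|_{X(I)}+\|\partial(\psi-\tilde\psi)\|_{X(I)}
\]
is finite because $C(I;H^1)\subset X(I)$. By \eqref{eq:kss},
\eqref{eq:difference} and \eqref{eq:potential}, it satisfies
$D\leq CR\tau^{1-\mu}D$. For small $\tau$ this forces $D=0$, contrary to the
choice of $t_0$. So the two solutions coincide.

\subsection{The lifespan}

Write $\Gamma=\Gamma(p,q)$. Since $p\leq q$,
\[
\gamma:=qs_p+s_q=q+1-\frac{n-1}{2}(pq-1)=(pq-1)\Gamma.
\]
If $s_p>0$, then $A_k\lesssim2^{ks_p}$, and so
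$\Lambda_K\lesssim\sum_{k\leq K}2^{k\gamma}$. In this case $\Gamma=0$ is
possible only for $p<q$. If $s_p\leq0$, then
$\Lambda_K\leq\sum_{k\leq K}2^{ks_q}(k+1)^q$. In this case either $s_q<0$ and
$\Gamma<0$, or $s_p=s_q=0$, $p=q$ and $\Gamma=0$.

Given $T>0$, choose $K$ with $2^K\leq1+T<2^{K+1}$, so that $[0,T]\subset J$.
The preceding bounds give
\[
\Lambda_K\lesssim
\begin{cases}
1,&\Gamma<0,\\
1+\ln(1+T),&\Gamma=0,\quad p<q,\\
\big(1+\ln(1+T)\big)^{p+1},&\Gamma=0,\quad p=q,\\
(1+T)^{\gamma},&\Gamma>0.
\end{cases}
\]
For every finite $T\leq T_\eps$, it follows that $\eps^{pq-1}\Lambda_K$ is
bounded in the four cases by a constant times
\[
\eps^{pq-1},\qquad\eps^{pq-1}+c,\qquad\eps^{pq-1}+c^{p+1},\qquad
\eps^{pq-1}+c^{\gamma},
\]
respectively. In the third case we used $pq-1=(p-1)(p+1)$. Thus
\eqref{eq:small} holds once $\eps_0$ and $c$ are small enough in terms of
$n,p,q$. A solution therefore exists on $[0,T]$ for every such $T$, and by
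uniqueness these solutions extend one another. This proves
Theorem~\ref{thm:main}, apart from Claim~\ref{claim:initial}.

\subsection{Initial energy bound}\label{sec:initial}

\begin{proof}[Proof of Claim~\ref{claim:initial}]
Consider $w=\phi$. Since $|b|^p\in C(J;L^2)$, the equation gives
$\phi\in C^2(J;H^{-1})$. Hence $Z^{\leq1}\phi\in C^1(J;\mathcal D')$, and
\[
G:=\phi_{tt}(0)=\eps\Delta f_\phi+\eps^p|g_\psi|^p.
\]
The Cauchy data of $\phi$, $\partial_i\phi$, $\phi_t$ and $L_i\phi$ are,
respectively,
\[
\eps(f_\phi,g_\phi),\qquad\eps(\partial_if_\phi,\partial_ig_\phi),\qquad
(\eps g_\phi,G),\qquad(\eps x_ig_\phi,\ \eps\partial_if_\phi+x_iG).
\]
By Sobolev's inequality,
\[
\big\|\jx|g_\psi|^p\big\|_{L^2}\leq\|\jx g_\psi\|_{L^{2p}}^p
\lesssim\|\jx g_\psi\|_{H^1}^p\lesssim1.
\]
So $\|\jx G\|_{L^2}\lesssim\eps$, and each of the four pairs has norm at most
$C\eps$ in $H^1\times L^2$. The argument for $\psi$ is the same. For the free
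wave, the nonlinear term in $G$ is absent.
\end{proof}

\end{document}
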